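\documentclass[pre,twocolumn,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stmt}[2]{\smallskip\noindent{\bf #1.} {\em #2}\smallskip}
\newcommand{\eop}{\hfill$\square$\smallskip}

\title{Modes, transmission and identification of a fractional electrical defect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an arbitrary finite group of capacitive impurities in a 1D bi-inductive transmission line with a fractional Laplacian of exponent $0<s<1$. Its localized modes and its transmission coefficient are obtained exactly from one determinant of lattice Green functions. Even for a single impurity the result corrects the published one, and shows total reflection. We then prove that these quantities identify the defect, up to translation and mirror reflection, with no phase information. For every $s$ it is enough to know finitely many transmission curves, taken at different overall strengths or shunt inductances. If $s$ is irrational, or a fraction whose numerator is at least the number of sites spanned by the defects compared, one transmission curve is enough. So is the frequency-versus-strength curve of one localized mode, except that an antisymmetric mode does not detect the central capacitor. All three statements fail in the non-fractional line.
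\end{abstract}

\maketitle

{\em Introduction}. A defect in a periodic lattice reveals itself in two ways: it binds modes outside the band, and it scatters the waves inside it. Both effects can be computed with lattice Green functions~\cite{economou}, and impurity modes have been measured in electrical lattices~\cite{experiment}. Replacing the discrete Laplacian by a fractional power~\cite{ciaurri} couples all pairs of sites, with a strength that falls off algebraically. One would like to know what this changes.

Molina~\cite{molina} studied this question for one capacitive impurity in a bi-inductive line. He computed the localized mode and a transmission coefficient, and concluded that scattering is qualitatively close to the non-fractional case unless the exponent is very small. Binding by a point potential on nonlocal lattices had been analyzed in Ref.~\cite{hiroshima}. More recent work has supplied a general scattering theory for fractional lattices~\cite{athmouni}, and localization at any disorder for chains with power-law hopping~\cite{jiang}. In the continuum, scattering by a point potential is known exactly for fractional~\cite{oliveira} and other nonlocal~\cite{boos} operators.

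The converse question is whether the observed modes or the transmitted power determine the defect. For a local equation in 1D the intensity alone does not, and further information must be supplied~\cite{klibanov,aktosun,novikov}. For fractional operators in the continuum there are uniqueness theorems based on exterior measurements~\cite{gsu}, on phase-resolved scattering data~\cite{ishida,das}, and on intensities of superposed waves~\cite{covi}. They rely on unique continuation or on high energies. On the lattice the band is bounded and unique continuation fails~\cite{frr}, and we know of no corresponding result.

Here we solve the problem of Ref.~\cite{molina} for any finite number of impurities, with arbitrary positions and strengths. We then show that the transmission curves (Theorems 1 and 2) and the curve of a single localized mode (Theorem 3) determine the defect. An explicit example shows that this is a consequence of fractionality.

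{\em The model}. Let the capacitance at site $n$ be $C(1+\theta\Delta_n)>0$, where $\theta>0$ is an overall strength. In the units of Ref.~\cite{molina} the voltages obey
\be
(1+\theta\Delta_n)\ddot V_n+(AV)_n+\omega^2V_n=0 .
\ee
Here $\omega^2=L_1/L_2>0$ is the ratio of the series to the shunt inductance, and $A$ is the $s$-th power of minus the discrete Laplacian, $0<s<1$~\cite{ciaurri}:
\begin{align}
(AV)_n&=\sum_{m\ne n}K^s(n-m)(V_n-V_m),\\
K^s(m)&=\frac{4^s\Gamma(s+\frac12)}{\sqrt\pi\,|\Gamma(-s)|}\,\frac{\Gamma(|m|-s)}{\Gamma(|m|+1+s)}>0 .
\end{align}
Solutions of frequency $\Omega$ satisfy
\be
(A-\lambda)V=\gamma\Delta V,\quad \lambda=\Omega^2-\omega^2,\quad\gamma=\theta\Omega^2,\label{stat}
\ee
with $\Delta={\rm diag}(\Delta_n)$. Free waves $z^n$, where $z=e^{ik}$ and $0<k<\pi$, have
\be
\lambda=\mu^s,\qquad \mu=2-z-z^{-1}=4\sin^2(k/2).
\ee
The band is thus $[0,4^s]$. We write $v=d\lambda/dk=s\lambda\cot(k/2)$.

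A {\em defect} is a real sequence $\Delta_n$ with $N\ge1$ nonzero entries, the impurities. We put the first at $n=0$ and the last at $n=\ell$. Two defects are {\em congruent} if they are equal or are related by $n\to\ell-n$. Congruent defects have the same mode frequencies and the same transmission, so this is the most that one can hope to determine. Quantities belonging to a second defect carry a tilde.

If $s$ is rational, let $s=p/q$ in lowest terms. If $s$ is irrational, let $p=\infty$. For two defects, let $\mathcal N$ be the set of distances $|n-m|$ between impurities of the same defect, zero included. Theorems 2 and 3 will assume
\be
|\mathcal N|\le p .\label{cond}
\ee
This holds for all defects when $s$ is irrational. For rational $s$ it holds, in particular, when each defect spans at most $p$ sites.

{\em Green functions}. The kernel of $(A-\lambda)^{-1}$ is
\be
g_n(\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{ik'n}\,dk'}{[4\sin^2(k'/2)]^s-\lambda}=g_{-n}(\lambda).
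\ee
It is holomorphic in $\mathcal D=\mathbb C\setminus[0,4^s]$. The Neumann series gives, for $\lambda\to\infty$ and $n\neq0$,
\be
g_0=-\frac1\lambda+O(\lambda^{-2}),\quad g_n=\frac{K^s(n)}{\lambda^2}+O(\lambda^{-3}).\label{large}
\ee
On the band, $g_n$ will denote the limit from above. For $\lambda$ slightly above the band, $(w^s-\lambda)^{-1}$ has one pole, $w=\mu$, in the plane cut along $w\le0$. Cauchy's formula gives the following variant of Kato's representation~\cite{kato}:
\begin{align}
\frac1{w^s-\lambda}&=\frac{\mu}{s\lambda(w-\mu)}+\int_0^\infty\frac{\varrho(y)\,dy}{w+y},\\
\varrho(y)&=\frac{\sin\pi s}{\pi}\,\frac{y^s}{y^{2s}-2\lambda y^s\cos\pi s+\lambda^2}.
\end{align}
Setting $w=4\sin^2(k'/2)$ and integrating over $k'$, we find on the band
\begin{align}
g_n&=\frac iv\,z^{|n|}+h_n,\label{split}\\
h_n&=\int_0^\infty\varrho\big(4\sinh^2\tfrac\kappa2\big)\,e^{-\kappa|n|}\,d\kappa>0 .
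\end{align}
The term $h_n$ is a near field that vanishes as $|n|\to\infty$. It is absent for $s=1$. By Eq.~(\ref{split}), $g_n$ continues analytically through the interior of the band, and its jump there is
\be
J_n=g_n-\bar g_n=\frac{2i}{v}\cos nk .\label{jump}
\ee

For a sequence $x=(x_0,x_1,\dots)$, let $X(x)$ be the $N\times N$ matrix with entries $x_{|n-m|}$, where $n,m$ run over the impurities. We define the polynomial
\be
P(x)=\det[1-\Delta X(x)],\qquad P(0)=1 .
\ee
Outside the band, Eq.~(\ref{stat}) for a square-summable $V$ is equivalent to $V_n=\gamma\sum_m g_{n-m}\Delta_mV_m$. The localized modes outside the band are therefore the roots of
\be
P\big(\gamma g(\lambda)\big)=0 .\label{modes}
\ee
The same sum gives their profiles, with $(V_m)$ a null vector of $1-\gamma X(g)\Delta$.

Inside the band, let $e=(z^n)$ and $\tau=[1-\gamma\Delta X(g)]^{-1}\gamma\Delta$, a symmetric matrix. The scattering solution is $V_n=z^n+\sum_m g_{n-m}(\tau e)_m$. Letting $n\to\pm\infty$ in Eq.~(\ref{split}) gives the transmission amplitude and the reflection amplitudes for the two directions of incidence:
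\be
t=1+\frac iv\bar e^T\tau e,\quad r=\frac iv e^T\tau e,\quad r'=\frac iv\bar e^T\tau\bar e .\label{amp}
\ee
The function $P(\gamma g)$ is analytic and equals 1 at $\Omega=0$. Its zeros inside the band are thus isolated, and we leave them aside.

The transmission coefficient $T=|t|^2$ can also be expressed through $P$. Put
\be
\varphi_x(\xi)=P\big(\gamma(x-\xi J)\big).
\ee
Since $X(J)=(i/v)(e\bar e^T+\bar ee^T)$ has rank at most two, $\varphi_x$ has degree at most two in $\xi$. The identity $\det(1+BC)=\det(1+CB)$ gives
\be
\varphi_g(\xi)=\varphi_g(0)\big[(1-\xi+\xi t)^2-\xi^2rr'\big].\label{quad}
\ee
Hence $t\varphi_g(0)=\varphi_g(0)+\frac12\varphi_g'(0)$, which for a quadratic also equals $\varphi_g(1)-\frac12\varphi_g'(1)$. By Eq.~(\ref{jump}), $\overline{\varphi_g(\xi)}=\varphi_g(1-\xi)$ for real $\xi$, so this number is real. We obtain
\be
T=\frac{[\varphi_g(0)+\frac12\varphi_g'(0)]^2}{\varphi_g(0)\varphi_g(1)}
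=1-\frac{W(g)}{\varphi_g(0)\varphi_g(1)},\label{T}
\ee
where $-4W(x)$ is the discriminant of $\varphi_x$. Equivalently,
\be
\frac{1-T}{T}=-\frac{rr'}{t^2}.\label{ratio}
\ee

For one impurity of strength $\Delta_0$, and $\theta=1$, these formulas reduce to
\be
T=\frac{(1-\Omega^2\Delta_0h_0)^2}{(1-\Omega^2\Delta_0h_0)^2+(\Omega^2\Delta_0/v)^2}.\label{single}
\ee
For instance, $h_0=\ln[\cot(k/4)]/[\pi\cos(k/2)]$ at $s=1/2$. Reference~\cite{molina} gives instead $1/(1+\Omega^4\Delta_0^2|g_0|^2)$, which is exact when $h_0=0$, that is, for $s=1$. The coefficient (\ref{single}) is not even in $\Delta_0$, and it tends to a nonzero limit as $\Delta_0\to\infty$. Also, every frequency in the band is totally reflected by exactly one impurity, namely $\Delta_0=1/(\Omega^2h_0)$. Analogous effects are known in the continuum~\cite{oliveira,boos}.

Equation (\ref{modes}) becomes $\Omega^2\Delta_0g_0=1$. Since $\Omega^2g_0$ increases on $-\omega^2<\lambda<0$, there is a mode below the band exactly when $\omega^2\Delta_0\,g_0(0^-)>1$, as in Ref.~\cite{hiroshima}. The threshold is $\Gamma(1-s)^2/[\omega^2\Gamma(1-2s)]$ for $s<1/2$. It is zero for $s\ge1/2$, so the impurity gap reported in Ref.~\cite{molina} at $s=1/2$ is absent.

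{\em Independence of the Green functions}. We continue $\mu=\lambda^{1/s}$ to $\mathcal D_0=\mathbb C\setminus[0,\infty)$, taking $0<\arg\lambda<2\pi$. Recall that $\cos nk$ is a polynomial of degree $n$ in $\mu$, and that
\be
\sin^2k=\frac{\mu(4-\mu)}4,\qquad \frac1v=\frac{2\sin k}{s\lambda(4-\mu)} .\label{sin}
\ee
An algebraic identity among $\lambda$, $\mu$, $\sin k$ and the $g_n$ that holds on an interval of the band extends analytically to an adjacent open part of $\mathcal D_0$.

\stmt{Lemma 1}{Let $F_1,F_2$ be polynomials in $\mu$ whose coefficients are meromorphic functions of $\lambda\in\mathcal D$. If $F_1+F_2\sin k=0$ on an open subset of $\mathcal D_0$, then $F_1=F_2=0$ on $\mathcal D_0$. If moreover their degrees are less than $p$, all their coefficients vanish.}

{\em Proof.} We have $4F_1^2=\mu(4-\mu)F_2^2$ throughout $\mathcal D_0$. Because $0<s<1$, the point $\lambda=4^se^{2\pi is}$ belongs to $\mathcal D_0$, and $4-\mu$ has a simple zero there. Unless both sides vanish identically, the left side has even order at this point and the right side has odd order. This proves the first claim.

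Now continue $F_i=0$ around a circle that encloses the band. The coefficients return to their values, while $\mu$ is multiplied by $e^{2\pi i/s}$. So the polynomial $F_i$ has all the roots $\mu e^{2\pi ij/s}$, $j\in\mathbb Z$, and $p$ of these are distinct.\eop

Let $\mathcal R$ be the ring of functions that are polynomials in $\mu$ and $\sin k$ with coefficients rational in $\lambda$. The next proof uses the degree-lowering argument familiar from the Ostrowski--Kolchin theorem on the algebraic independence of integrals~\cite{ostrowski}.

\stmt{Lemma 2}{Let $\mathcal N$ be a finite set of at most $p$ nonnegative integers. The functions $g_n$, $n\in\mathcal N$, satisfy no nonzero polynomial relation with coefficients in $\mathcal R$.}

{\em Proof.} Use Eq.~(\ref{sin}) and, for rational $s$, the identity $\mu^p=\lambda^q$. Any polynomial $Q(x)$ over $\mathcal R$ becomes a finite sum
\be
Q=\sum_{j<p}\mu^j(Q_{j1}+Q_{j2}\sin k),\label{dec}
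\ee
where the $Q_{ji}(x)$ have coefficients rational in $\lambda$. By Lemma 1, $Q(g)=0$ implies $Q_{ji}(g)=0$ for all $j,i$. It therefore suffices to exclude relations with rational coefficients.

Suppose that $Q$ is such a relation, of least degree $\nu\ge1$. It holds in all of $\mathcal D$, hence on both sides of the band: $Q(g)=Q(g-J)=0$. Then
\[
(4-\mu)^\nu\,[Q(x-J)-Q(x)]
\]
is a relation over $\mathcal R$ of degree less than $\nu$. Its components in Eq.~(\ref{dec}) vanish by minimality, so it is the zero polynomial. Let $Q_\nu$ be the top homogeneous part of $Q$. The terms of degree $\nu-1$ give
\be
\sum_{n\in\mathcal N}\cos(nk)\,\frac{\partial Q_\nu}{\partial x_n}=0 .
\ee
This is a contradiction once we know that the functions $\cos nk$, $n\in\mathcal N$, are linearly independent over the rational functions of $\lambda$.

For irrational $s$ this follows from Lemma 1, since they have different degrees in $\mu$. For rational $s$, suppose that $\sum c_n(\lambda)\cos nk=0$, where the $c_n$ are polynomials that do not all vanish at $\lambda=0$. Reduce the sum to degree less than $p$ in $\mu$ by means of $\mu^p=\lambda^q$. By Lemma 1 the remainder is the zero polynomial in $\lambda$ and $\mu$. Setting $\lambda=0$ shows that $\mu^p$ divides $\sum c_n(0)\cos nk$, which is therefore $O(k^{2p})$. Thus $\sum c_n(0)\,n^{2j}=0$ for $0\le j<p$. This is a Vandermonde system with at most $p$ unknowns, so all $c_n(0)$ vanish, a contradiction.\eop

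The number $p$ cannot be increased. For rational $s$ the operator $A^q-\lambda^q$ has range $p$, and it maps $g$ to a polynomial in $\lambda$. This relates $g_0,\dots,g_p$.

{\em Transmission}. Our first uniqueness result holds for every fractional exponent.

\stmt{Theorem 1}{Let $0<s<1$. Suppose that two defects have the same $T$ on an interval of wave numbers, for $2(N+\tilde N)$ different values of $\theta$ at fixed $\omega$, or of $\omega$ at fixed $\theta$. Then they are congruent.}

The lowest order in $\gamma$ gives only the autocorrelation of $\Delta$, which has the usual phase-retrieval ambiguity. The next order is a weighted triple correlation, and triple correlations are a classical way to recover phases~\cite{bartelt}. Only one particular weight is available here, and the point is that for $s<1$ it suffices.

{\em Proof.} By Eq.~(\ref{T}), $T=\tilde T$ means
\be
W(g)\,\tilde\varphi_g(0)\tilde\varphi_g(1)=\tilde W(g)\,\varphi_g(0)\varphi_g(1).\label{cross}
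\ee
At fixed $k$, both sides are polynomials in $\gamma$ of degree at most $2(N+\tilde N)$ that vanish at $\gamma=0$. They agree at $2(N+\tilde N)$ other values, hence for all $\gamma$.

Let $d(z)=\sum\Delta_nz^n$ and $d^*(z)=z^\ell d(1/z)$. For polynomials $a,b$ write $\hat a(z)=a(z^2)$ and
\be
M(a,b)=\sum_{n,m}a_nb_m\,g_{n-m}\,z^{n+m}.
\ee
This form is bilinear and symmetric. If the lowest terms of $a$ and $b$ are $a_iz^i$ and $b_jz^j$, the lowest term of $M(a,b)$ is $a_ib_j\,g_{i-j}z^{i+j}$. Inserting $\tau=\gamma\Delta+\gamma^2\Delta X(g)\Delta+\cdots$ into Eqs.~(\ref{amp}) and (\ref{ratio}) gives
\be
\frac{1-T}T=\frac{\gamma^2}{v^2}\Big[\Phi+\gamma\Big(\Psi-\frac{2i}vd(1)\Phi\Big)+O(\gamma^2)\Big],
\ee
where
\begin{align}
z^{2\ell}\Phi&=\hat d\,\hat d^*,\\
z^{2\ell}\Psi&=\hat d^*M(d,d)+\hat d\,M(d^*,d^*).\label{psi}
\end{align}
From $\Phi=\tilde\Phi$ we get
\be
\ell=\tilde\ell,\qquad dd^*=\tilde d\tilde d^*.\label{auto}
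\ee
Both $\Phi$ and $\Psi$ are invariant under $z\to1/z$ with $g$ held fixed, so they are polynomials in $\mu$. Multiply the equality of the next order by $4-\mu$ and use Eq.~(\ref{sin}). Lemma 1 then gives $\Psi=\tilde\Psi$ throughout $\mathcal D_0$.

Write $z^{2\ell}(\Psi-\tilde\Psi)=\sum c_iz^i$, where the $c_i$ are linear forms in the $g_n$ with constant coefficients. Let $\lambda\to-\infty$, and choose the root $z$ of $z+1/z=2-\mu$ with $|z|<1$. Then $|z|\sim|\lambda|^{-1/s}=o(1/|\lambda|)$, while $c_i=O(1/|\lambda|)$. If $c_j$ is the first nonzero form, it follows that $\lambda^2c_j\to0$. But by Eq.~(\ref{large}), each $\lambda^2g_n$ tends to a positive number or to $+\infty$. We conclude:

\smallskip\noindent$(*)$ The first nonzero form $c_j$ cannot be a multiple of $g_n$ or of $g_n+g_m$.\smallskip

The constant terms of $dd^*$ and $z^{2\ell}\Psi$ are $\Delta_0\Delta_\ell$ and $\Delta_0\Delta_\ell(\Delta_0+\Delta_\ell)g_0$. By Eq.~(\ref{auto}) and $(*)$, the end values of the two defects have the same product and the same sum. After reflecting one defect if necessary, $\Delta_0=\tilde\Delta_0$ and $\Delta_\ell=\tilde\Delta_\ell$. There are two cases.

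(i) $\Delta_0\ne\Delta_\ell$. Suppose $d\neq\tilde d$. Write $d-\tilde d=\alpha z^j+\cdots$ and $d^*-\tilde d^*=\beta z^j+\cdots$, with $j\ge1$ and $(\alpha,\beta)\neq(0,0)$. Equation (\ref{auto}) gives $\Delta_\ell\alpha+\Delta_0\beta=0$. In Eq.~(\ref{psi}) the hatted factors of the two defects differ only at order $z^{2j}$ and beyond. So $c_i=0$ for $i<j$, and
\be
c_j=2\Delta_0\Delta_\ell(\alpha+\beta)\,g_j .
\ee
By $(*)$, $\alpha+\beta=0$. Since $\Delta_0\ne\Delta_\ell$, this forces $\alpha=\beta=0$, a contradiction.

(ii) $\Delta_0=\Delta_\ell$. Put $u=(d+d^*)/2$ and $w=(d-d^*)/2$, so that $u_0=\tilde u_0=\Delta_0$ and $w_0=\tilde w_0=0$. Then $dd^*=u^2-w^2$ and
\be
z^{2\ell}\Psi=2\hat u\,[M(u,u)+M(w,w)]-4\hat w\,M(u,w).\label{uw}
\ee
If $u=\tilde u$, Eq.~(\ref{auto}) gives $w=\pm\tilde w$, and the defects are congruent. Otherwise let $u-\tilde u=\epsilon z^j+\cdots$, with $\epsilon\ne0$ and $j\ge1$. By Eq.~(\ref{auto}),
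\[
(w+\tilde w)(w-\tilde w)=u^2-\tilde u^2=2\Delta_0\epsilon z^j+\cdots .
\]
Hence $w+\tilde w$ and $w-\tilde w$ start at orders $a,b\ge1$ with $a+b=j$, and the product of their lowest coefficients is $2\Delta_0\epsilon$. It follows that
\begin{align*}
M(u,u)-M(\tilde u,\tilde u)&=2\Delta_0\epsilon\,g_j\,z^j+\cdots,\\
M(w,w)-M(\tilde w,\tilde w)&=2\Delta_0\epsilon\,g_{a-b}\,z^j+\cdots .
\end{align*}
The factor $\hat u$ in Eq.~(\ref{uw}) changes only at order $2j$. The change in $\hat wM(u,w)$ is
\begin{align*}
&\hat{\tilde w}\,M(u-\tilde u,\tilde w)+\tfrac12(\hat w+\hat{\tilde w})M(u,w-\tilde w)\\
&\qquad+\tfrac12(\hat w-\hat{\tilde w})M(u,w+\tilde w).
\end{align*}
These three terms have orders at least $j+3$, $2a+b$ and $a+2b$, all larger than $j$. So the first nonzero form is
\be
c_j=4\Delta_0^2\epsilon\,(g_j+g_{a-b}),
\ee
which contradicts $(*)$.\eop

By Eq.~(\ref{T}), $P$ determines $T$ for all $\theta$. Theorem 1 thus has a purely algebraic consequence: {\em two defects with the same polynomial $P$ are congruent.} Together with Lemma 2, this allows us to dispense with the tuning of $\theta$ or $\omega$.

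\stmt{Theorem 2}{Assume (\ref{cond}), and fix $\theta$ and $\omega$. If two defects have the same $T$ on an interval of frequencies in the band, they are congruent.}

{\em Proof.} After multiplication by a power of $4-\mu$, Eq.~(\ref{cross}) is a polynomial relation over $\mathcal R$ among the $g_n$, $n\in\mathcal N$. By Lemma 2 it remains true, at each $k$, when $g$ is replaced by an arbitrary vector. Replace it by $x-\xi J$. This translates the argument of $\varphi_x$ and leaves the discriminant unchanged, so
\be
W(x)\,\tilde\varphi_x(\xi)\tilde\varphi_x(\xi+1)=\tilde W(x)\,\varphi_x(\xi)\varphi_x(\xi+1).
\ee
The computation behind Eq.~(\ref{quad}), with $0$ in place of $g$, gives $W(0)=\gamma^2\Phi/v^2$. For all but finitely many $k$, both $W(x)$ and $\tilde W(x)$ are therefore nonzero near $x=0$.

For such $k$ and $x$, the rational function $\rho=\varphi_x/\tilde\varphi_x$ has $\rho(\xi)\rho(\xi+1)$ equal to a nonzero constant. It then has period 2, so it is constant. The equation $\rho'(0)=0$ reads, with $y=\gamma x$,
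\be
\sum_{n\in\mathcal N}\cos(nk)\,\frac{\partial}{\partial y_n}\frac{P(y)}{\tilde P(y)}=0 .
\ee
This is an identity of rational functions of $y$, valid for all but finitely many $k$. The ratio $P/\tilde P$ does not depend on $k$, and the cosines are linearly independent. Hence the ratio is constant and $P=\tilde P$.\eop

{\em Localized modes}. A single mode probes only one irreducible factor of $P$, so we must find these factors. If the defect is symmetric, $\Delta_n=\Delta_{\ell-n}$, and $N\ge2$, then $P=P_+P_-$. Here $P_\pm$ are the determinants restricted to symmetric and antisymmetric vectors. All factors below are normalized to 1 at $x=0$.

\stmt{Lemma 3}{Every irreducible factor of $P$ depends on $x_\ell$, and none is repeated. If $P$ is reducible, the defect is symmetric and the irreducible factors are $P_+$ and $P_-$.}

{\em Proof.} The case $N=1$ is trivial, so let $N\ge2$. Let $P_a$, $P_b$ and $P_{ab}$ be the polynomials of the defect with its first impurity, its last impurity, or both removed. We set $P_{ab}=1$ if $N=2$. The variable $x_\ell$ occurs only in two corners of $X(x)$. The Desnanot--Jacobi identity for the symmetric matrix $\Delta^{-1}-X(x)$ gives
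\be
P\,P_{ab}=P_aP_b-\Delta_0\Delta_\ell\,(x_\ell P_{ab}+Z)^2,
\ee
where $Z$, $P_a$, $P_b$ and $P_{ab}$ are free of $x_\ell$. So $P$ is quadratic in $x_\ell$, with leading coefficient $-\Delta_0\Delta_\ell P_{ab}$ and discriminant $4\Delta_0\Delta_\ell P_aP_b\neq0$.

An irreducible factor $Q$ that is free of $x_\ell$ divides the leading coefficient and the discriminant. It thus divides $P_{ab}$ and one of $P_a,P_b$. This is impossible for $N=2$. For $N>2$, induction shows that $Q$ depends on $x_{\ell'}$, where $\ell'$ is the end-to-end distance of the corresponding shortened defect. But $\ell'$ exceeds every distance that occurs in $P_{ab}$, a contradiction. All factors therefore depend on $x_\ell$, and a repeated one would make the discriminant vanish.

If $P$ is reducible, it is a product of two irreducible factors linear in $x_\ell$, and its discriminant is a square. Since $P_a$ and $P_b$ have no repeated factors, $P_a=P_b$. The two shortened defects are then congruent. If they are translates, all impurities are equal and equally spaced. If they are mirror images, the reflection takes $0$ to $\ell$, so $\Delta_n=\Delta_{\ell-n}$. In both cases the defect is symmetric. Its two factors must be $P_\pm$, since neither of these is constant.\eop

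\stmt{Theorem 3}{Assume (\ref{cond}). Suppose that for each $\theta$ in an interval at fixed $\omega$, or each $\omega$ in an interval at fixed $\theta$, two defects have a localized mode of the same frequency outside the band. Then either they are congruent, or both are symmetric about a lattice site and differ only in the capacitor at that site.}

The second alternative cannot be removed, since an antisymmetric mode vanishes at the central site.

{\em Proof.} At fixed $\lambda$, Eq.~(\ref{modes}) has finitely many roots $\gamma$, all nonzero. Each of them corresponds to at most one value of the tuned parameter. There are thus uncountably many $\lambda\in\mathcal D$ for which $\gamma g(\lambda)$ is a common zero of $P$ and $\tilde P$, for some $\gamma\ne0$.

Suppose that $P$ and $\tilde P$ have no common factor. Their common zeros then have codimension at least two in $\mathbb C^{\mathcal N}$. The cone over this set has codimension at least one, so a nonzero polynomial $H$ vanishes on it. The holomorphic function $H(g(\lambda))$ has uncountably many zeros and vanishes identically, contrary to Lemma 2.

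Hence there is a common irreducible factor $Q$. By Lemma 3, the largest index of a variable in $Q$ equals both $\ell$ and $\tilde\ell$. If $\ell=0$, or if $Q$ is quadratic in $x_\ell$, then $P=Q=\tilde P$ and the defects are congruent.

Otherwise both defects are symmetric, and $Q=P_\sigma=\tilde P_{\tilde\sigma}$ for some signs $\sigma,\tilde\sigma$. Set all variables other than $x_0$ and $x_\ell$ to zero. Then $P_\sigma$ splits into linear factors, of which only $1-\Delta_0x_0-\sigma\Delta_0x_\ell$ contains $x_\ell$. This shows that $\sigma=\tilde\sigma$. Next, the linear part of $P_\sigma$ is
\be
-\sum_{n<\ell/2}\Delta_n(x_0+\sigma x_{\ell-2n})-\frac{1+\sigma}2\,\Delta_{\ell/2}\,x_0,
\ee
where the last term is absent for odd $\ell$. Comparing coefficients gives $\Delta_n=\tilde\Delta_n$ for $n\neq\ell/2$, and also for $n=\ell/2$ if $\sigma=+1$.\eop

{\em The non-fractional line}. At $s=1$ all three theorems fail. For nonzero $a\ne b$, take
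\be
\Delta=(a,b,a,b,0,a,b),\quad\tilde\Delta=(b,a,b,a,0,b,a).\label{pair}
\ee
These defects are neither congruent nor symmetric. They follow the standard construction of sequences with equal autocorrelation~\cite{rosenblatt}, in which a repeated block is reversed in place. A trace argument of the Fricke type~\cite{horowitz} shows that for $s=1$ the coincidence persists to all orders.

The transfer matrix of a site of strength $c$ is
\be
B_c=\begin{pmatrix}2-\lambda-\gamma c&-1\\1&0\end{pmatrix}.
\ee
It satisfies $B_c^T=SB_cS$ with $S={\rm diag}(1,-1)$. Let $U=B_bB_a$ and $\tilde U=B_aB_b=SU^TS$. Then ${\rm tr}\,U={\rm tr}\,\tilde U$ and ${\rm tr}\,B_0U={\rm tr}\,B_0\tilde U$. Away from the band edges, $B_0$ has distinct eigenvalues. In its eigenbasis, $U$ and $\tilde U$ therefore have the same diagonal entries. Both have determinant 1, so the products of their off-diagonal entries also agree.

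The diagonal entries of the full transfer matrices $UB_0U^2$ and $\tilde UB_0\tilde U^2$ depend only on these quantities, and hence coincide. Inside the band, $1/|t|$ is the modulus of a diagonal entry. Outside the band, the localized modes are the zeros of the entry belonging to the growing solution. The defects (\ref{pair}) thus have the same transmission and the same mode frequencies, for all $\theta$ and $\omega$. By Theorem 1, any $s<1$ tells them apart.

{\em Conclusions}. We have obtained the localized modes and the transmission coefficient of an arbitrary finite capacitive defect in the fractional bi-inductive line. The fractional Green function contains a near field with no counterpart at $s=1$. For one impurity this produces total reflection. For several impurities it removes an ambiguity of the ordinary line: the transmitted power identifies every capacitor of the defect, up to translation and mirror reflection.

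This holds for all $0<s<1$ if the overall strength or the shunt inductance can be tuned. Under condition (\ref{cond}), and so for all irrational $s$, one transmission curve suffices. The same is true of one localized-mode curve, apart from the central capacitor of a symmetric defect.

Two questions remain open. We have not decided whether one curve suffices for rational exponents that violate (\ref{cond}), such as $s=1/2$ with several impurities. Also, the proofs use analytic continuation, so they establish uniqueness but give no bound on the effect of measurement errors.

\end{document}
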